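\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\Aut{\mathrm{Aut}}\def\Rep{\mathrm{Rep}}
\def\bt{\boxtimes}\def\la{\langle}\def\ra{\rangle}
\def\pf{\noindent{\bf Proof. }}\def\eop{\hfill$\square$\medskip}
\title{\bf The lattice type vertex operator algebras $V_L^G$ for arbitrary finite $G$ and their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $L$ be a positive definite even lattice and $G$ any finite group of automorphisms of $V_L$. If $L$ has no vectors of norms 2 or 4 and $G$ acts faithfully on $L$, then $\Aut(V_L^G)=N(G)/G$, apart from four kinds of exception, supported in ranks 1, 2, 16 and 18. There is no exception when the minimum norm is at least 10. If $L$ has rank at most 7, then for every $G$ all automorphisms of $V_L^G$ are inherited from a single, canonically constructed lattice VOA. The bounds 10 and 7 are best possible.

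\tableofcontents

\section{Introduction}

The automorphism groups of the fixed point subVOAs $V_L^G$ of lattice VOAs have been computed one family at a time. Rank 1 is treated in \cite{DG1} and \cite{DGR}. Dong and Griess \cite{DG2} determined $\Aut(V_L^+)$ when $L$ has no vectors of norms 2 or 4, and when $L$ has rank 2. Shimakura \cite{S1,S2} dealt with $V_L^+$ for all $L$. For $L$ without roots, Lam and Shimakura \cite{LS} decided when there are extra automorphisms if $G$ is generated by a fixed point free element of prime order. Chen and Lam \cite{CL} treated cyclic groups all of whose nonidentity elements are fixed point free. We know of no earlier result beyond rank 1 which covers all finite groups, or even all cyclic groups.

Here both cases of \cite{DG2} are extended to every finite group $G$.

Suppose first that $L$ has no vectors of norms 2 or 4. We may assume that $G$ acts faithfully on $L$. Theorem \ref{main} shows that an automorphism of $V_L^G$ extends to $V_L$ unless $G$ has a nontrivial normal subgroup whose nontrivial constituents on $\RR\otimes L$ have multiplicity one and are of four explicit kinds. Two kinds come from the root lattices $A_1$ and $A_2$. The other two, of ranks 16 and 18, come from the Leech lattice and need a nonabelian group. All four occur. It follows that
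$$\Aut(V_L^G)=N_{\Aut(V_L)}(G)/G\quad\hbox{whenever $L$ has minimum norm at least 10,}$$
and that this fails for minimum norm 8. The theorem applies equally to isomorphisms $V_L^G\cong V_M^K$. If vectors of norm 4 are allowed, then all automorphisms are still inherited from an overlattice of $L$, unless $G$ contains an isometry from a finite list (Theorem \ref{rootless}).

Now let $L$ be arbitrary. We construct a canonical extension $U$ of $V_L^G$, all of whose irreducible modules are simple currents, such that $V_L^G=U^\Gamma$ and $\Aut(V_L^G)=N_{\Aut(U)}(\Gamma)/\Gamma$ for a finite group $\Gamma$ (Theorem \ref{pointed}). If $L$ has rank at most 7, then $U$ is a lattice VOA (Theorem \ref{seven}). In every larger rank there are examples for which no lattice VOA will serve.

Some things are left open. The exceptions in Theorems \ref{rootless} and \ref{main} are necessary conditions for extra automorphisms, and we do not claim that they are sufficient. We do not enumerate the finite list, and we do not compute $\Aut(U)$ when $U$ is not a lattice VOA.

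Our strategy is to compare $V_L$ with its conjugate under an automorphism of $V_L^G$. Over their intersection, the two are twisted relative to each other only by central elements. Idempotents in degree 2 and a sphere packing bound then identify those elements. The use of the action on irreducible modules is due to Shimakura \cite{S1}, and the use of idempotents comes from \cite{DG2}. The comparison of two Tannakian subcategories is modelled on the theory of the core in \cite{DGNO}, and Theorem \ref{pointed} is close in spirit to \cite{Na}. Gluing into the Leech lattice is a familiar device; see \cite{GHV} and \cite{LS}.

For nonsolvable $G$ we use the strong rationality of $V_L^G$, which was proved in the recent preprints \cite{R} and \cite{SY}. They are not needed for solvable groups.

\section{Background Definitions and Notations}

\begin{nota}\label{nota}
Lattices are positive definite. Let $L$ be an even lattice, $L_m:=\{x\in L\mid (x,x)=2m\}$ and $H:=\CC\otimes L\le (V_L)_1$. A {\it root} is a vector of norm 2. Let $T:=\{e^{2\pi i h(0)}\mid h\in H\}$. For a nondegenerate subspace $Q$ of $H$, write $\omega_Q$ for its Virasoro vector and $\lambda_Q$ for the projection of $\lambda$ to $Q$. We call $Q$ {\it real} if it is spanned by vectors of $\RR\otimes L$. For $v$ of degree 2, $o(v):=v_1$.

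For an isometry $g$ with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, set
$$L_g:=L\cap (H^g)^\perp,\qquad \delta(g):=\det\big((1-g)|_{L_g}\big),\qquad \rho(g):=\tfrac14\sum_j\theta_j(1-\theta_j).$$
The dual lattice $L_g^*$ is the projection of $L^*$. So $(1-g)L^*=(1-g)L_g^*$, and this has index $\delta(g)$ in $L_g^*$.
\end{nota}

\begin{de}
If $L_1=\emptyset$, then $\Aut(V_L)/T\cong O(L)$ by \cite{DN}. We then call a finite group $G\le \Aut(V_L)$ {\it faithful} if $G\cap T=1$. This is no restriction on $V_L^G$, since $V_L^{G\cap T}$ is the VOA of a sublattice, for which $G/(G\cap T)$ is faithful.
\end{de}

\begin{de}
A {\it Galois extension} of a VOA $W$ is a simple VOA $U$ with $W=U^\Gamma$ for a finite group $\Gamma\le\Aut(U)$. We say that $\Aut(W)$ is {\it inherited from} $U$ if every automorphism of $W$ extends to $U$.
\end{de}

\begin{de}
A strongly rational VOA $W$ is {\it positive} if its irreducible modules other than $W$ have positive lowest weight. Its module category $\cC(W)$ is then modular, with positive dimensions \cite{H,DJX}. We call $W$ {\it pointed} if every irreducible module is invertible (a simple current), that is, has dimension 1. Lattice VOAs are pointed. Two objects {\it centralize} each other if their monodromy is trivial. The centralizer of a fusion subcategory $\cA$ is written $\cA^\perp$, and $\cA^{\perp\perp}=\cA$ \cite{DGNO}. A fusion subcategory is {\it Tannakian} if its twist is trivial. It is then symmetric.
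\end{de}

The next four propositions are known.

\begin{prop}
For every finite $G$, the VOA $V_L^G$ is positive. Galois extensions of positive VOAs are positive.
\end{prop}
\pf Strong rationality of $V_L^G$ is in \cite{Mi,CM,Mc2} for solvable $G$, and in \cite{R} and \cite[Theorem 1.1]{SY} in general. For extensions, see \cite{Mc1}. Every irreducible $V_L^G$-module lies in a twisted $V_L$-module \cite{Mc2}, and an automorphism of finite order preserves a Cartan subalgebra. So positivity follows from \ref{twisted}. It passes to Galois extensions by restriction of modules.
\eop

\begin{prop}[\cite{DLM,Ki,HKL,Mc1}]\label{galois}
Let $W$ be positive and let $U$ be a Galois extension with group $\Gamma$. Then $\Gamma$ is the pointwise stabilizer of $W$ in $\Aut(U)$, and $U=\bigoplus_{\chi\in{\rm Irr}\,\Gamma}\chi\otimes U(\chi)$. The $U(\chi)$ are the simple objects of a Tannakian subcategory $\cE(U)\simeq\Rep\,\Gamma$. The map $U\mapsto\cE(U)$ is a bijection from Galois extensions, up to isomorphism over $W$, to Tannakian subcategories. The fusion subcategories of $\cE(U)$ are the $\cE(U^\Delta)$ with $\Delta$ normal in $\Gamma$.
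\end{prop}

Thus an automorphism of $W$ extends to $U$ if and only if it preserves $\cE(U)$. If $\Aut(W)$ is inherited from $U$, then $\Aut(W)=N_{\Aut(U)}(\Gamma)/\Gamma$. The Galois extensions of $V_L$ are the VOAs of the even overlattices of $L$.

\begin{prop}[\cite{Ki,Mc2}]\label{induce}
In the situation of \ref{galois}, $X\mapsto U\bt X$ is a tensor functor from $\cC(W)$ to the semisimple category of sums of $g$-twisted $U$-modules, $g\in\Gamma$. It preserves dimensions and is left adjoint to restriction. Moreover:

(i) If $X$ is irreducible, then $U\bt X$ is $\Gamma$-stable and its irreducible summands form one $\Gamma$-orbit.

(ii) An irreducible $W$-submodule of a $g$-twisted module centralizes $U(\chi)$ if and only if $g\in\ker\chi$.

(iii) If $Y$ is $g$-twisted and $Z$ is $h$-twisted, then $Y\bt Z$ is $gh$-twisted and is isomorphic to ${}^gZ\bt Y$, where ${}^gZ$ is the conjugate of $Z$.
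\end{prop}

By adjunction, a Galois extension of a pointed VOA is pointed. Also, for irreducible $X$,
\begin{equation}\label{irr}
U\bt X\hbox{ is irreducible if $X\bt X^*$ has no nontrivial summand in }\cE(U).
\end{equation}

\begin{prop}[\cite{BK}]\label{twisted}
Let $g\in\Aut(V_L)$ have finite order and preserve $H$. An irreducible $g$-twisted module has the form $M(1)_g\otimes\bigoplus_\lambda\Omega_\lambda$. Here $M(1)_g$ is the twisted Fock space, $\lambda$ runs over a real coset of the projection of $L$ to $H^g$, and $\Omega_\lambda$ has weight $\rho(g)+\frac12(\lambda,\lambda)$. All $\Omega_\lambda$ have the same dimension $t$, where
$$t^2=|L_g:L_g\cap(1-g)L^*|.$$
If $Q$ is real and $g|_Q$ is an isometry of $Q$ of order $m$, then $o(\omega_Q)$ is diagonalizable on $M(1)_g\otimes\Omega_\lambda$, with eigenvalues in $\rho(g|_Q)+\frac12(\lambda_Q,\lambda_Q)+\frac1m\ZZ_{\ge0}$.
\end{prop}

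This is stated in \cite{BK} for standard lifts. Up to conjugacy in $T$, any other $g$ differs from one of these by $e^{2\pi ih(0)}$ with $h\in H^g$ rational, and that only translates the $\lambda$.

\section{About pairs of extensions}

\begin{hyp}\label{pair}
In this section, $W$ is positive, and $V=V_L$ and $V'$ are Galois extensions of $W$ with groups $G$ and $K$.
\end{hyp}

The main example is $V'=V$, with $W$ embedded by way of an automorphism $\sigma$ of $W$. We call this the {\it pair of $\sigma$}.

\begin{nota}
The category $\cE(V)\cap\cE(V')$ defines normal subgroups $D$ of $G$ and $D'$ of $K$, and an identification $W^0:=V^D=V'^{D'}$ over $W$. From now on we work in $\cC(W^0)$, and write
$$V=\bigoplus_{\chi\in{\rm Irr}\,D}\chi\otimes V(\chi),\qquad V'=\bigoplus_{\psi\in{\rm Irr}\,D'}\psi\otimes V'(\psi),\qquad U(\psi):=V\bt V'(\psi).$$
We have $V(\chi)\cong V'(\psi)$ only if $\chi$ and $\psi$ are trivial. Indeed, the $W$-summands of such a module lie in $\cE(V)\cap\cE(V')$, and all $W$-submodules of $V$ of those types lie in $W^0$.
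\end{nota}

\begin{lem}\label{central}
(i) $U(\psi)$ is an irreducible $g_\psi$-twisted $V$-module for some $g_\psi\in Z(D)$. The $g_\psi$ form a normal subgroup $N$ of $G$.

(ii) Let $N'\le Z(D')$ be defined in the same way, with $V$ and $V'$ exchanged. Then $g_\psi$ depends only on the central character of $\psi$ on $N'$, and this gives an isomorphism ${\rm Hom}(N',\CC^\times)\to N$.

(iii) $D'/N'$ is abelian.
\end{lem}
\pf (i) By (\ref{irr}), $U(\psi)$ is irreducible. It is $D$-stable, so its twisting element is central in $D$. If $\phi$ occurs in $\psi_1\otimes\psi_2$, then $g_\phi=g_{\psi_1}g_{\psi_2}$. So $N$ is a group. An element of $G$ restricts to an automorphism of $W^0$ which fixes $W$. This restriction lies in $K/D'$, so it permutes the $V'(\psi)$. Hence $N$ is normal in $G$.

(ii) The proof of (i) did not use that $V$ is a lattice VOA, so it also gives $N'$. By \ref{induce}(ii), $g_\psi=1$ if and only if $V'(\psi)$ centralizes every $V(\chi)$, and this holds if and only if $N'\le\ker\psi$. Now apply this to the constituents of $\psi_1\otimes\bar\psi_2$.

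(iii) If $g_\psi=1$, then $U(\psi)$ is an irreducible $V_L$-module. Its dimension $\psi(1)$ is therefore 1.
\eop

\begin{nota}
Since $V$ centralizes $V'^{N'}$ and $V^N$ centralizes $V'$, we have Galois extensions
$$\tilde V:=V\bt V'^{N'},\qquad \tilde V':=V^N\bt V',\qquad W^1:=V^N\bt V'^{N'}$$
of $W^0$. Their groups are $D\times D'/N'$, $D/N\times D'$ and $D/N\times D'/N'$. Thus $W^1=\tilde V^N=\tilde V'^{N'}$. Also $\tilde V=V_{\tilde L}$ for an even overlattice $\tilde L$ of $L$.
\end{nota}

\begin{lem}\label{tilde}
$D$ acts trivially on $\tilde L/L$, and $(1-g)\tilde L^*\le L$ for all $g\in N$.
\end{lem}
\pf The $V$-modules $V_{\mu+L}$, $\mu\in\tilde L$, are the $U(\phi)$ with $g_\phi=1$. These are $D$-stable, which gives the first claim.

Let $g=g_\psi$ and $\mu\in L^*$. Using \ref{induce}(iii) twice, we get
$$V_{\mu+L}\bt U(\psi)\cong U(\psi)\bt V_{\mu+L}\cong V_{g\mu+L}\bt U(\psi).$$
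So $V_{(1-g)\mu+L}$ is a summand of $U(\psi)\bt U(\psi)^*$, which is a sum of modules $U(\phi)$ with $g_\phi=1$. Hence $(1-g)L^*\le\tilde L$ for all $g\in N$. Taking duals gives the second claim.
\eop

\begin{lem}\label{Xg}
(i) For each $g\in N$ there is an invertible $g$-twisted $\tilde V$-module $X_g$ with the following property. For each $\psi$ with $g_\psi=g$, it contains the $W^0$-module $\psi\otimes V'(\psi)$, and it contains $\psi(1)$ copies of the twisted $V$-module $U(\psi)$.

(ii) $W^1$ and $\tilde V'$ are pointed.
\end{lem}
\pf (i) Let $Y_g$ be the eigenspace of $N'$ on $\tilde V'$ for the character which corresponds to $g$. It is an invertible $W^1$-module, and it contains $\psi\otimes V'(\psi)$ whenever $g_\psi=g$. Let $X_g$ be the $\tilde V$-module induced from $Y_g$. It is invertible, so it is twisted by a single element of $N$. By adjunction it contains $\psi(1)$ copies of $U(\psi)$. So that element is $g$.

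(ii) Let $Z$ be an irreducible $W^1$-module. Its monodromy with an invertible module is a scalar, so $Z\bt Z^*$ centralizes every $Y_g$. By \ref{induce}(ii), no nontrivial irreducible $W^1$-submodule of $\tilde V$ does so. By (\ref{irr}), $\tilde V\bt Z$ is irreducible, say $g$-twisted. Its product with $X_g^{-1}$ is an irreducible $V_{\tilde L}$-module. Hence $\dim Z=1$. Finally, $\tilde V'$ is Galois over $W^1$.
\eop

\begin{coro}\label{radical}
Let $G\le\Aut(V_L)$ be finite, with solvable radical $R$. Then $\Aut(V_L^G)$ is inherited from $V_L^R$. In particular, $\Aut(V_L^G)=N_{\Aut(V_L)}(G)/G$ if $R=1$.
\end{coro}
\pf For the pair of $\sigma$, \ref{central}(iii) applies on both sides. So $D$ and $D'$ are nilpotent of class at most 2, and lie in $R$. The automorphism $\sigma$ extends to an isomorphism $V_L^D\to V_L^{D'}$. This carries $G/D$ to $G/D'$, hence $R/D$ to $R/D'$. So it preserves $V_L^R$.
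\eop

\section{Automorphism group of $V_L^G$ with $L_1=\emptyset$}

\begin{hyp}\label{noroots}
We keep \ref{pair}. In addition, $V'=V_M$, $L_1=M_1=\emptyset$, and $G$ and $K$ are faithful. Set $H':=\CC\otimes M=V'_1$.
\end{hyp}

\begin{de}
An isometry $g\ne1$ of $L$ is {\it small} if $\rho(g)\le1$ and $\det L_g$ divides $\delta(g)^2$.
\end{de}

By \ref{rho}, a small isometry has $rank(L_g)\le28$, and so $\det L_g\le 4^{28}$. Hence there are only finitely many such pairs $(L_g,g)$, up to isometry.

\begin{lem}\label{small}
(i) For $g\in N$, the lattice $E:=\tilde L_g$ satisfies $(1-g)E^*\le L_g\le E$.

(ii) $N$ is generated by the $g_\psi$ with $\psi$ a constituent of $H'$. Each of these is trivial or small.
\end{lem}
\pf (i) This follows from \ref{tilde}, as $(1-g)E^*=(1-g)\tilde L^*$.

(ii) The group $D'$ is faithful on $H'$, so each of its irreducible characters occurs in a tensor power of $H'$. This gives generation. If $\psi$ occurs in $H'$, then $U(\psi)$ has a vector of weight 1, so $\rho(g_\psi)\le1$ by \ref{twisted}. By (i), $\det L_g$ divides $\det((1-g)E^*)=\delta(g)^2/\det E$.
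\eop

\begin{lem}\label{over}
Suppose that $N=1$ for the pair of every $\sigma\in\Aut(V_L^G)$. Then $\Aut(V_L^G)$ is inherited from $V_{\bar L}$, where $\bar L$ is an even lattice generated by $L$ and a possibly empty set of roots.
\end{lem}
\pf If $N=1$, then $V'$ lies in the untwisted $V$-module $\tilde V$. By \ref{induce}(ii), $\cE(V')$ centralizes $\cE(V)$ in $\cC(W)$. So the conjugates of $\cE(V)$ under $\Aut(W)$ centralize each other, and they generate an invariant Tannakian subcategory. Its Galois extension is Galois over $V_L$, so has the form $V_{\bar L}$.

Since $G$ is faithful, this subcategory is generated by irreducible modules $X$ with $X_1\ne0$. By \ref{induce}(i), $V\bt X$ is a sum of modules $V_{\mu+L}$, each with a vector of weight 1. These cosets generate $\bar L/L$, and each of them is $L$ or contains a root.
\eop

\begin{thm}\label{rootless}
Let $L_1=\emptyset$ and let $G$ be any faithful finite group. Suppose that no abelian normal subgroup of $G$ contains a small isometry. Then $\Aut(V_L^G)$ is inherited from $V_{\bar L}$, for an even lattice $\bar L$ generated by $L$ and roots.
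\end{thm}
\pf By \ref{central}(i) and \ref{small}(ii), $N=1$ for every $\sigma$. Apply \ref{over}.
\eop

\section{Automorphism group of $V_L^G$ with $L_1=L_2=\emptyset$}

\begin{hyp}
Until the end of Subsection \ref{gnot1}, we assume \ref{noroots} and $L_2=M_2=\emptyset$.
\end{hyp}

\begin{nota}\label{leech}
Let $\Lambda$ be the Leech lattice. The group $O(\Lambda)$ has one class of elements $\gamma_2$ of order 2 and trace $-8$, and one class of elements $\gamma_3$ of order 3 and trace $-3$ \cite{A}. They are called $-2A$ and $3C$ in \cite{LS}. Their fixed lattices are $\sqrt2E_8$ and $\sqrt3E_6^*$ \cite{HM}. So $\Lambda_{\gamma_2}$ (the Barnes--Wall lattice) has rank 16 and determinant $2^8$, and $\Lambda_{\gamma_3}$ has rank 18 and determinant $3^5$.
\end{nota}

\begin{lem}\label{minima}
The lattices $(1-\gamma_2)\Lambda$ and $(1-\gamma_3)\Lambda$ have minimum norms 8 and 6, respectively.
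\end{lem}
\pf Both fixed lattices have covering radius $\sqrt2$ \cite{CS}. So a nonzero $v\in\Lambda_\gamma^*$ is the projection of a Leech vector of norm at most $(v,v)+2$. Hence $(v,v)\ge2$. On $\Lambda_\gamma^*$, the map $1-\gamma$ multiplies norms by 4 or 3, respectively. This gives the lower bounds. The two lattices are even, with determinants $2^{24}<44\cdot(5/2)^{16}$ and $3^{13}<17\cdot2^{18}$. The upper bounds now follow from \ref{blich}.
\eop

\subsection{Idempotents in degree 2}

\begin{lem}\label{idem}
There is a bijection $Q\mapsto Q'$ from nondegenerate $D$-submodules of $H$ to nondegenerate $D'$-submodules of $H'$ such that $\omega_Q=\omega_{Q'}$. It preserves dimensions and orthogonal sums. The operator $o(\omega_Q)$ acts on $H'$ as the projection to $Q'$.
\end{lem}
\pf The vector $\omega_Q$ lies in $W^0$ and is killed by $L(1)$. The kernel of $L(1)$ on $V'_2=S^2H'\oplus L(-1)H'$ is $S^2H'$. The map $v\mapsto o(v)|_{H'}$ identifies $S^2H'$ with the self-adjoint operators on $H'$, and takes $u_1v$ to $o(u)o(v)+o(v)o(u)$. So $o(\omega_Q)$ is a self-adjoint idempotent which commutes with $D'$. Let $Q'$ be its image. The central charge gives $\dim Q=\dim Q'$. A sum of two idempotents is an idempotent exactly when they are orthogonal. The inverse map is obtained by symmetry.
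\eop

\begin{nota}\label{P}
Let $P$ be the complexification of a nontrivial irreducible $\RR D$-submodule of $\RR\otimes L$, and let $n:=\dim P$. The self-adjoint $D$-endomorphisms of $P$ are scalars. So $P$, and therefore $P'$, is a minimal nondegenerate submodule. Hence $P'$ affords $\psi$ or $\psi+\bar\psi$ for some irreducible $\psi$. We have $\psi\ne1$, because $o(\omega_P)$ kills $H^D=W^0_1=H'^{D'}$. Choose a nonzero $u\in V'(\psi)$ of weight 1 with $o(\omega_P)u=u$. Regard $u$ as a vector of $U(\psi)$, and set $g:=g_\psi$.
\end{nota}

\begin{lem}\label{orbit}
A root of $\tilde L$ has at most three $D$-conjugates. Distinct conjugates have inner product at most $-1$.
\end{lem}
\pf By \ref{tilde}, the difference of two distinct conjugates lies in $L$, so has norm at least 6. If there are $k$ conjugates, their sum has norm at most $2k-k(k-1)$. So $k\le3$.
\eop

\subsection{The case $g=1$}

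\begin{lem}\label{untw}
If $g=1$, then $P$ has multiplicity one in $H$, and $L\cap P$ is a lattice of rank $n$ isometric to $\sqrt8\,\ZZ$ or $\sqrt3A_2$.
\end{lem}
\pf Here $U(\psi)=V_{\mu+L}$ with $\mu\in\tilde L\setminus L$. So $u$ is a combination of vectors $e^\lambda$ with $\lambda$ a root of $\tilde L$. Since $o(\omega_P)e^\lambda=\frac12(\lambda_P,\lambda_P)e^\lambda$, each $\lambda$ which occurs lies in $P$. Its $D$-orbit spans $P$ and has sum 0. By \ref{orbit}, the orbit is $\{\pm\lambda\}$, or consists of three roots with inner products $-1$. The differences lie in $L$ and span $\sqrt8\,\ZZ$ or $\sqrt3A_2$. The only proper even overlattices of these are $A_1$ and $A_2$, which have roots. This determines $L\cap P$.

If the multiplicity exceeds one, there is a real $D$-equivariant isometry $f$ of $P$ into $P^\perp$. For $Q:=\{x+fx\mid x\in P\}$ we get $o(\omega_Q)u=\frac12u$. This contradicts \ref{idem}.
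\eop

\subsection{The case $g\ne1$}\label{gnot1}

\begin{lem}\label{tw}
If $g\ne1$, then $P=(H^g)^\perp$. So $P$ has multiplicity one in $H$. If $m$ is the order of $g$, then $(m,n)$ is $(2,16)$ or $(3,18)$. The lattice $E:=\tilde L_g$ has no roots, and $\det E$ is at most $2^8$ or $3^5$, respectively.
\end{lem}
\pf The operator $o(\omega_{P^\perp})=L(0)-o(\omega_P)$ kills $u$. By \ref{twisted}, $g$ acts trivially on $P^\perp$. Since $g$ is central in $D$, the self-adjoint map $g+g^{-1}$ is a scalar on $P$. So the eigenvalues of $g$ on $P$ are $\zeta^{\pm1}$, for a primitive $m$th root of unity $\zeta$. Thus $P=(H^g)^\perp$. As $g$ is rational, $m\in\{2,3,4,6\}$, and $\rho(g)=n(m-1)/4m^2$. Since $o(\omega_P)u=u$, \ref{twisted} shows that $\rho(g)\in\{\frac1m,\frac2m,\dots,1\}$. The possibilities are as follows.
$$\begin{array}{c|ccccccc}
(m,n)&(2,8)&(2,16)&(3,6)&(3,12)&(3,18)&(4,16)&(6,24)\\ \hline
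\rho(g)&1/2&1&1/3&2/3&1&3/4&5/6\\
4\delta(g)/n^2&16&2^{10}&3&81/4&3^5&4&1/144
\end{array}$$
The $D$-orbit of a root of $E$ would span $P$, which has dimension at least 6. So $E$ has no roots, by \ref{orbit}.

Apply \ref{twisted} to the twisted $V_{\tilde L}$-module $X_g$. By \ref{small}(i), $t^2=|E:(1-g)E^*|$, so
$$t^2\det E=\delta(g).$$
Each of the $\psi(1)$ copies of $U(\psi)$ in $X_g$ contains a nonzero vector killed by $o(\omega_{H^g})$. Being a module for the twisted Heisenberg algebra, it therefore meets $\Omega_0$ nontrivially. So $t\ge\psi(1)\ge n/2$, and $\det E\le4\delta(g)/n^2$. The last column is then impossible. By \ref{blich}, a rootless even lattice of rank 6, 8, 12 or 16 has determinant greater than 44. This leaves $(2,16)$ and $(3,18)$, and gives the bound for $(3,18)$.

In the case $(2,16)$ we have $g_{\bar\psi}=g$, so $X_g$ contains all of $P'$. Vectors of $P'$ are killed by $o(\omega_{H^g})$ and have weight $1=\rho(g)$, so they lie in $\Omega_0$. Hence $t\ge16$ and $\det E\le2^8$.
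\eop

\begin{lem}\label{glue}
If $g\ne1$, then $(E,g)$ is isometric to $(\Lambda_\gamma,\gamma)$ for $\gamma=\gamma_m$. Under this isometry, $(1-\gamma)\Lambda\le L\cap P\le\Lambda_\gamma$.
\end{lem}
\pf By \ref{small}(i), $g$ acts trivially on $E^*/E$. Since $1+g+\dots+g^{m-1}=0$ on $E$, the group $E^*/E$ is elementary abelian, of order $m^a$ say. We have $a\le8$ if $m=2$, and $a\le5$ if $m=3$.

We claim that $E$ embeds primitively in an even unimodular lattice $J$ of rank 24. If $a<24-n$, this is \cite[Corollary 1.12.3]{Ni}. Otherwise $m=2$ and $a=8$. A 2-elementary discriminant form is determined by its order, its parity and its signature modulo 8 \cite[Section 3.6]{Ni}. So $E$ can be glued to $\sqrt2E_8$ or to $A_1^8$, according to the parity. This proves the claim.

Extend $g$ to $J$ by the identity on $E^\perp$. Its trace is $-8$ or $-3$. Suppose that $J$ has roots. They span $\RR\otimes J$, by Niemeier's classification. Since $E$ has no roots, a generic real vector fixed by $g$ is orthogonal to no root. So $g$ permutes a basis of simple roots, and its trace is nonnegative. This is a contradiction. Hence $J\cong\Lambda$ and $g$ is conjugate to $\gamma_m$. The inclusions are \ref{small}(i).
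\eop

\subsection{Conclusions}

\begin{thm}\label{main}
Let $L$ and $M$ be even lattices with no vectors of norms 2 or 4. Let $G\le\Aut(V_L)$ and $K\le\Aut(V_M)$ be faithful finite groups. Suppose that some isomorphism $V_L^G\to V_M^K$ does not extend to an isomorphism $V_L\to V_M$.

Then $G$ has a normal subgroup $D\ne1$, nilpotent of class at most 2, with the following property. Every nontrivial irreducible $\RR D$-submodule $P$ of $\RR\otimes L$ has multiplicity one and is spanned by $L\cap P$, and $L\cap P$ is isometric to one of:

(a) $\sqrt8\,\ZZ$;

(b) $\sqrt3A_2$;

(c) a lattice between $(1-\gamma_2)\Lambda$ and $\Lambda_{\gamma_2}$, of rank 16;

(d) a lattice between $(1-\gamma_3)\Lambda$ and $\Lambda_{\gamma_3}$, of rank 18.

\noindent In cases (c) and (d), a central element of $D$ acts as $\gamma_2$ or $\gamma_3$ on $P$ and trivially on $P^\perp$.
\end{thm}
\pf Identify $V_L^G$ with $V_M^K$ by the isomorphism. By \ref{central}(iii), with the two sides exchanged, $D$ has class at most 2. Suppose that $D=1$. Then $H'^{D'}=H$, and $\dim H=\dim H'$ is the central charge. So $D'=1$ and the isomorphism extends, contrary to assumption. The rest is \ref{untw}, \ref{tw} and \ref{glue}.
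\eop

\begin{coro}\label{ten}
If $L$ has minimum norm at least 10, then
$$\Aut(V_L^G)=N_{\Aut(V_L)}(G)/G$$
for every faithful finite group $G$. Moreover, for $(M,K)$ as in \ref{main}, $V_L^G\cong V_M^K$ if and only if some isomorphism $V_L\to V_M$ carries $G$ to $K$.
\end{coro}
\pf By \ref{minima}, each lattice in (a)--(d) has a nonzero vector of norm at most 8.
\eop

\begin{coro}
Let $L_1=L_2=\emptyset$ and let $G$ be faithful. Suppose that no normal subgroup of $G$ has a constituent as in (c) or (d); for example, $G$ is abelian or $rank(L)<16$. Then $\Aut(V_L^G)$ is inherited from $V_{\bar L}$, for an even lattice $\bar L$ generated by $L$ and roots.
\end{coro}
\pf By \ref{idem}, every nontrivial constituent of $H'$ occurs in some $P'$. So $N=1$ by \ref{small}(ii), \ref{tw} and \ref{glue}. Apply \ref{over}.
\eop

For $V_L^+$, the multiplicity condition in \ref{main} forces $L\cong\sqrt8\,\ZZ$. This recovers \cite[Proposition 3.4]{DG2}.

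\begin{prop}\label{examples}
Each of (a)--(d) occurs for an automorphism of some $V_L^G$ with $L_1=L_2=\emptyset$. In the examples for (a) and (c), $L$ has no nonzero vectors of norm less than 8. In those for (c) and (d), $\Aut(V_L^G)$ is not inherited from any overlattice of $L$.
\end{prop}
\pf Cases (a) and (b) are known \cite{DG1,LS}. For $p=2,3$, let $x,y\in PSL(p,\CC)\le\Aut(V_{A_{p-1}})$ be the images of the diagonal matrix of $p$th roots of unity and of a cyclic permutation matrix. The fixed points of $x$ form $V_L$, with $L\cong\sqrt8\,\ZZ$ or $\sqrt3A_2$. Take $G=\la y\ra$. The Fourier matrix exchanges $\la x\ra$ and $\la y\ra$. So it acts on $V_L^G$ and moves $\cE(V_L)$.

For (c) and (d), let $\gamma=\gamma_p$ and $E=\Lambda_\gamma$, and let $g$ be a lift of $\gamma$ to $V_E$. Let $V_E(1)$ be its eigenspace for $e^{2\pi i/p}$. We use two facts from \cite{LS}. First, some $\tau\in\Aut(V_E^g)$ conjugates $V_E(1)$ to a submodule of a $g^s$-twisted module with $g^s\ne1$ (Main Corollary 2). Second, for $\alpha\in E$, the toral element $t_\alpha:=\exp\big(2\pi i((1-\gamma)^{-1}\alpha)(0)\big)$ commutes with $g$ and fixes every irreducible $V_E^g$-module up to isomorphism (the conjugation formulas and fusion rules of Section 3).

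Let $\Gamma$ be the kernel of the action of $\Aut(V_E^g)$ on irreducible modules. Its elements extend to $V_E$. The extensions form a subgroup $\hat\Gamma$ of the normalizer of $\la g\ra$, which is finite because $\gamma$ has no fixed vectors in $E$. Write $V_E^{\hat\Gamma\cap T}=V_L$ and $G:=\hat\Gamma/(\hat\Gamma\cap T)$. Since $\hat\Gamma$ contains the $t_\alpha$, we have $L\le(1-\gamma)E^*=(1-\gamma)\Lambda$. By \ref{minima}, $L$ has minimum norm at least 8 if $p=2$, and at least 6 if $p=3$.

As $\Gamma$ is normal, $\tau$ acts on $W:=(V_E^g)^\Gamma=V_L^G$. Let $X$ be an irreducible $W$-submodule of $V_L\cap V_E(1)$. Its $\tau$-conjugate lies in a $g^s$-twisted $V_L$-module, so does not centralize $\cE(V_L)$. Hence $\tau$ extends to no Galois extension of $W$ containing $V_L$. For the pair of $\tau$, \ref{induce}(i) shows that $g^s\in N$. So $p$ divides $|N|$. By \ref{small}(ii) and \ref{tw}, some $g_\psi$ as in \ref{P} has order $p$. Thus (c) occurs for $p=2$ and (d) for $p=3$.
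\eop

\section{Automorphism group of $V_L^G$ for arbitrary $L$}

In this section $L$ may have roots, and $G$ is any finite subgroup of $\Aut(V_L)$.

\subsection{Any rank}

\begin{nota}\label{U}
For a positive VOA $U$, let $\cA(U)$ be the subcategory of $\cC(U)$ spanned by the invertible modules. On $\cA(U)\cap\cA(U)^\perp$ the twist is a character. Its kernel $I(U)$ is a Tannakian subcategory, invariant under $\Aut(U)$.

Let $U^0:=V_L^R$, with $R$ the solvable radical of $G$. Let $U^{i+1}$ be the Galois extension of $U^i$ defined by $I(U^i)$. By \ref{radical} and induction, every automorphism of $V_L^G$ extends to each $U^i$, and so does every automorphism of $U^0$. In particular, each $U^i$ is Galois over $U^0$ and over $V_L^G$. There are only finitely many such extensions, so the chain stops. Let $U$ be its last term, and write $V_L^G=U^\Gamma$.
\end{nota}

\begin{thm}\label{pointed}
The VOA $U$ is pointed, and $\Aut(V_L^G)=N_{\Aut(U)}(\Gamma)/\Gamma$.
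\end{thm}
\pf Only the first assertion remains to be proved. Apply Section 3 to the extensions $V=V_L$ and $V'=U$ of $U^0$. By \ref{Xg}, $\tilde V'$ is pointed. It is Galois over $U$ with group $D/N$, which is solvable because $D\le R$. In $\cC(U)$, put $\cE:=\cE(\tilde V')$ and $\cA:=\cA(U)$.

An invertible object of $\cE\cap\cA^\perp$ lies in $I(U)$, which is trivial. But $\cE\cap\cA^\perp$ is the representation category of a solvable group. So $\cE\cap\cA^\perp$ is trivial.

Let $X$ be a simple object of $\cE^\perp$. Then $X\bt X^*\in\cA^\perp$, so $\tilde V'\bt X$ is irreducible by (\ref{irr}). It is untwisted, and $\tilde V'$ is pointed, so $\dim X=1$. Thus $\cE^\perp\le\cA$, whence $\cA^\perp\le\cE$. Therefore $\cA^\perp$ is trivial and $\cA=\cC(U)$.
\eop

\subsection{$rank(L)\le7$}

\begin{lem}\label{toral}
Let $rank(L)\le7$. If $g\in\Aut(V_L)$ has finite order and fixes every irreducible module up to isomorphism, then $g$ is conjugate to an element of $T$.
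\end{lem}
\pf Inner automorphisms fix all irreducible modules, and include $T$ and lifts of the Weyl group. By \cite[Theorem 2.1]{DN}, $g$ is therefore the product of an inner automorphism and a lift of an isometry $f$ which preserves a positive system of roots and is trivial on $L^*/L$. As $f$ fixes the Weyl vector, $L_f$ has no roots. Let $n:=rank(L_f)$. Since $(1-f)L_f^*=(1-f)L^*\le L_f$, we have $\det L_f\le\delta(f)\le2^n$. By \ref{blich} this is impossible for $1\le n\le7$. So $f=1$ and $g$ is inner. Finally, an element of finite order in a connected algebraic group lies in a maximal torus.
\eop

\begin{lem}\label{islattice}
Let $rank(L)\le7$ and let $B\le\Aut(V_L)$ be finite. If $V_L^B$ is pointed, then it is a lattice VOA.
\end{lem}
\pf The group $B$ is abelian, since $\Rep\,B$ is a subcategory of $\cC(V_L^B)$. Every irreducible $V_L$-module is a summand of a module induced from an invertible $V_L^B$-module. It therefore equals that induced module, and is $B$-stable. If $1\ne g\in B$, then \ref{toral} shows that $V_L^g$ is a lattice VOA of the same rank. Now use induction on $|B|$, applied to $B/\la g\ra$.
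\eop

\begin{thm}\label{seven}
Let $L$ be an even lattice of rank at most 7, and let $G$ be any finite subgroup of $\Aut(V_L)$. Then the extension $U$ of \ref{U} is a lattice VOA $V_J$. Thus
$$V_L^G=V_J^\Gamma\qquad\hbox{and}\qquad\Aut(V_L^G)=N_{\Aut(V_J)}(\Gamma)/\Gamma.$$
\end{thm}
\pf Use the notation of the proof of \ref{pointed}. By \ref{Xg}, $W^1=V_{\tilde L}^N$ is pointed. So it is a lattice VOA, by \ref{islattice}. Hence its Galois extension $\tilde V'$ is a lattice VOA. Now $U=\tilde V'^{D/N}$ is pointed, and \ref{islattice} applies again.
\eop

A rank 2 instance of this appears in \cite[Remark 6.3]{DG2}, where the group $Sym_4\times2$ for $L\cong\sqrt2A_1\perp\sqrt2A_1$ is found inside the lattice VOA of type $A_1^2$.

\subsection{$rank(L)\ge8$}

\begin{prop}
In every rank $c\ge8$, there are a lattice $L$ and a group $G$ of order 2 such that $\Aut(V_L^G)$ is inherited from no lattice VOA.
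\end{prop}
\pf The irreducible modules of $V_{\sqrt2E_8}^+$ form a nondegenerate quadratic space $\FF_2^{10}$, on which its automorphism group $O^+(10,2)$ acts naturally \cite{Gr,S1}. Take $W:=V_{\sqrt2E_8}^+\otimes V_S$, with $S$ even of rank $c-8$. A Tannakian subcategory of $\cC(W)$ is an isotropic subgroup $I$ of $\FF_2^{10}\oplus S^*/S$.

Suppose that $I$ is invariant and contains $(x,y)$ with $x\ne0$. Then it contains $(x-hx,0)$ for all $h\in O^+(10,2)$. By irreducibility it contains $\FF_2^{10}$, which is not isotropic. So an invariant $I$ lies in $S^*/S$. The corresponding extension has central charge $c$, but its degree 1 Lie algebra has rank $c-8$. It is not a lattice VOA.
\eop

\section{Appendix: Numerical bounds}

\begin{prop}[Blichfeldt \cite{B}]\label{blich}
A lattice of rank $n$ and minimum norm at least $\mu$ has determinant at least $(\mu/4)^nb_n$, where $b_n:=(2\pi)^n/\Gamma(2+n/2)^2$ and $\Gamma$ is Euler's function. Numerically,
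$$\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&12&16&18\\ \hline
b_n>&3&9&22&43&72&106&141&168&149&44&17
\end{array}$$
In particular, $b_n>2^n$ for $1\le n\le7$.
\end{prop}

\begin{lem}\label{rho}
Every isometry $g$ of $L$ satisfies $\rho(g)\ge\frac5{144}\,rank(L_g)$.
\end{lem}
\pf Let $k>1$ have distinct prime factors $p_1,\dots,p_s$. By M\"obius inversion (see \cite{CL}), a full set of primitive $k$th roots of unity contributes
$$\frac{\varphi(k)}{24}\Big(1-(-1)^s\,\frac{p_1\cdots p_s}{k^2}\Big)$$
to $\rho(g)$. The factor in parentheses exceeds 1 if $s$ is odd. If $s$ is even, then $k\ge6$ and the factor is at least $5/6$.
\eop

\end{document}
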